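\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage[title]{appendix}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\hA}{\widehat{\A}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\sh}{\mathsf{a}}
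\newcommand{\cm}{\mathbin{\downarrow}}
\newcommand{\cocm}{\mathbin{\uparrow}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Conical bilimits in 2-topoi and flat pseudofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descotte, Dubuc and Szyld characterized by a filteredness condition the flat pseudofunctors $P:\A\to\Cat$, those whose extension $P^*$ to presheaves preserves finite weighted bilimits. We strengthen their theorem in two ways. First, the weights are superfluous: \emph{$P$ is flat as soon as $P^*$ preserves the biterminal object and bipullbacks.} Second, $\Cat$ can be replaced by any 2-topos if filteredness is read locally. This gives a 2-dimensional Diaconescu theorem.

The first statement rests on a description of the object of arrows $X^\two$ as a finite conical bilimit. The same description shows that a localization of a 2-category of presheaves is left exact whenever it preserves bipullbacks. We also find the exact range of the conical criterion in higher dimensions: \emph{it holds for weights with values in $(\infty,n)$-categories if and only if $n\leq 1$.}
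\end{abstract}

\subsection*{Introduction}

Let $\A$ be a small 2-category and $\hA$ the 2-category of pseudofunctors $\A^{op}\to\Cat$. A pseudofunctor $P:\A\to\Cat$ extends along the Yoneda embedding to a pseudofunctor $P^*:\hA\to\Cat$ which preserves weighted bicolimits. Descotte, Dubuc and Szyld call $P$ \emph{flat} if $P^*$ also preserves finite weighted bilimits. Their main theorem \cite[Theorems 4.2.7 and A.6]{DDS} says that this happens exactly when the 2-category of elements $\E l_P$ is $\sigma$-cofiltered, and exactly when $P$ is a $\sigma$-filtered $\sigma$-bicolimit of representables. Di Liberti and Osmond \cite{DLO} later reduced these bicolimits to bifiltered ones. Here we weaken the flatness hypothesis of that theorem and enlarge its scope.

Flatness involves two kinds of bilimits. The finite conical ones are generated by the biterminal object and bipullbacks, and only invertible 2-cells occur in their cones. To reach all finite weighted bilimits one must add the bicotensor $X^\two$. The proof in \cite{DDS} uses both kinds, and its authors observe that the conical bilimits of $\A$ are not enough to obtain filteredness. We show that those of $\hA$ are enough. The reason is Theorem \ref{th:exact}:

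\vspace{1ex}

\emph{A pseudofunctor between 2-topoi which preserves finite conical bilimits and bicocomma objects preserves all finite weighted bilimits.}

\vspace{1ex}

\noindent The proof, for such a pseudofunctor $L$, combines two observations.

\vspace{1ex}

\noindent 1. The bicocomma object of $X^\two\to X\times X$ with itself can be built from $X$ without mentioning $X^\two$. Hence $L(X^\two)$ and $(LX)^\two$ carry the same 2-cells between arrows that factor through $LX\times LX$.

\vspace{1ex}

\noindent 2. An arrow $x\to y$ of $X$ can be encoded as an \emph{automorphism} of the pair $(x,y)$ in an extension of $X\times X$ by free groups. This exhibits $X^\two$ as a finite conical bilimit.

\vspace{1ex}

Flat pseudofunctors are proposed in \cite{DDS} as the points of the 2-topos $\hA$. To describe all morphisms of 2-topoi into $\hA$, one has to let $P$ take values in an arbitrary 2-topos $\E$. We work in this generality. For $P:\A\to\E$, Theorem \ref{th:main} asserts the equivalence of four conditions:

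\vspace{1ex}

\noindent (i) $P$ is locally $\sigma$-cofiltered.

\noindent (ii) Maps into $P$ from finitely presented weights factor locally through representables.

\noindent (iii) $P$ is flat.

\noindent (iv) $P^*$ preserves the biterminal object and bipullbacks.

\vspace{1ex}

In (iv) one cannot omit the biterminal object, replace bipullbacks by biproducts, or test only on representables. The implication (iv)$\Rightarrow$(iii) remains true for $(\infty,2)$-topoi (Theorem \ref{th:infty}), and it is false in every higher dimension (Theorem \ref{th:counter}).

To our knowledge (iv)$\Rightarrow$(iii) is new already for $\E=\Cat$. For Kelly's strict flatness \cite{Kel}, Lack and Tendas \cite{LT} proved that flat $\Cat$-weights are filtered colimits of representables. In that setting the conical criterion fails (Example \ref{ex:strict}). The equivalence (i)$\Leftrightarrow$(iii) follows the pattern of Diaconescu's theorem \cite{Dia}, and (ii) that of Lazard's criterion for flat modules \cite{Laz}. The closest earlier results we know are due to Lambert \cite{Lam}, who derives flatness from filteredness for categories internal to an exact 1-category, and to Raptis and Sch\"appi \cite{RS}, who treat higher topoi in which all 2-cells are invertible.

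\subsection*{Organization of the paper}

Section \ref{prelim} contains our conventions and the facts we need on local properties in a 2-topos. Section \ref{conical} is devoted to Theorem \ref{th:exact}; the two observations above are proved in \S\,\ref{sub:squares} and \S\,\ref{sub:auto}. In Section \ref{local} we define local $\sigma$-cofilteredness and prove (i)$\Rightarrow$(ii). Section \ref{flat} completes the proof of the main theorem and gives the counterexamples to its possible weakenings. Appendix \ref{appendix} deals with higher dimensions, and it is the only place where $\infty$-categories are used.

\section{Preliminaries}\label{prelim}

\subsection{Basic terminology}\label{sub:term}

\begin{enumerate}
\item As in \cite{DDS}, $\circ$ is vertical composition, juxtaposition is horizontal composition, $\cong$ is isomorphism and $\approx$ is equivalence. We put $\two=\{0\to1\}$. Universal properties are meant up to equivalence unless we call them strict. We leave out of the formulas the canonical invertible 2-cells attached to them and to pseudofunctors. Flatness and filteredness are invariant under biequivalence, so our results cover small bicategories $\A$ as well.

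\item For a small 2-category $\C$, a \emph{presheaf} is a pseudofunctor $\C^{op}\to\Cat$. Presheaves, pseudonatural transformations and modifications form a 2-category $\hC$, in which weighted bilimits, weighted bicolimits and equivalences are pointwise. We write $hU=\C(-,U)$ and $h^U=\C(U,-)$. Every $\Cat$-valued pseudofunctor on a small 2-category is equivalent to a 2-functor \cite{Pow}.

\item\label{it:conical} A pseudofunctor is \emph{conically exact} if it preserves the biterminal object and bipullbacks. It then preserves finite biproducts. It preserves the biisoinserter $I$ of $f,g:A\to B$, which is the bipullback of $(f,g)$ and the diagonal of $B$. It also preserves the biequifier of two \emph{invertible} 2-cells $f\Rightarrow g$, which is the bipullback of the two sections $A\to I$ that they define.

\item\label{it:lex} A pseudofunctor is \emph{left exact} if it preserves finite weighted bilimits. These are constructed from finite biproducts, biisoinserters and the bicotensors $X^\two$ (\cite{S2}, \cite[Remark 3.2.5]{DDS}). Thus left exact means conically exact and preserving every $X^\two$.

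\item\label{it:cocomma} The bicomma object of a cospan $f,g$ is $f\cm g$. The bicocomma object of $u:E\to A$ and $v:E\to B$ is $u\cocm v$, with coprojections $j_0,j_1$ and universal 2-cell $\lambda:j_0u\Rightarrow j_1v$. In $\Cat$ it consists of $A$ and $B$ as disjoint full subcategories, with no arrows from $B$ to $A$, and with
\[
(u\cocm v)(a,b)=\int^{e\in E}A(a,ue)\times B(ve,b).
\]
We put $Z\otimes\two=id_Z\cocm id_Z$. We denote by $A\star B$ the bicocomma object of the two projections of $A\times B$. In $\Cat$ these are $Z\times\two$ and the join of $A$ and $B$.

\item\label{it:ff} An arrow $\kappa:Y\to Z$ induces $\kappa':Y^\two\to\kappa\cm\kappa$, and $\kappa$ is (representably) fully faithful if and only if $\kappa'$ is an equivalence. The arrow $\kappa'$ is always faithful, and it is fully faithful when $\kappa$ is faithful. Hence $\kappa''$ is always fully faithful. Left exact pseudofunctors commute with $\kappa\mapsto\kappa'$. A fully faithful arrow with a section up to isomorphism is an equivalence.
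\end{enumerate}

\subsection{2-topoi and local properties}

\begin{definition}
A \emph{conical localization} of $\hC$ is a full sub-2-category $\E$, closed under equivalence, whose inclusion has a conically exact left biadjoint $\sh:\hC\to\E$. It is a \emph{2-topos} if $\sh$ is left exact.
\end{definition}

The two notions will turn out to agree (Corollary \ref{cor:loc}). The stacks on a small 2-site form a 2-topos \cite{S3}. Bilimits in $\E$ are computed in $\hC$, and bicolimits are obtained by applying $\sh$ to those of $\hC$.

Let $\E\subseteq\hC$ be a 2-topos. A \emph{sieve} on $U\in\C$ is a family of arrows $V\to U$ closed under precomposition and under isomorphism. We regard it as a full subpresheaf $R$ of $hU$, and say that it \emph{covers} if $\sh R\to\sh hU$ is an equivalence. A statement about data defined at $U$ holds \emph{locally} if it holds after restriction along each arrow of some covering sieve. An arrow $Y\to Z$ of $\hC$ is \emph{locally surjective} if every object of every $ZU$ is locally isomorphic to one in the image.

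\begin{lemma}\label{lem:local}
Let $\kappa:Y\to Z$ be an arrow of $\hC$.
\begin{enumerate}
\item[a)] If $\kappa$ is fully faithful, then $\sh\kappa$ is an equivalence if and only if $\kappa$ is locally surjective.
\item[b)] Let $R,R_1$ be sieves on $U$. If $R$ covers and each of its arrows lies locally in $R_1$, then $R\cap R_1$ covers. Thus finitely many local choices may be made in succession.
\item[c)] If $\sh\kappa$ is an equivalence, then $\kappa$ is locally surjective. This applies to the units $Y\to\sh Y$.
\item[d)] If $\kappa$, $\kappa'$ and $\kappa''$ are locally surjective, then $\sh\kappa$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $z\in ZU$, the bipullback of $\kappa$ along $z:hU\to Z$ is the sieve $R_z$ of arrows along which $z$ falls in the essential image of $\kappa$. If $\sh\kappa$ is an equivalence, then $R_z$ covers because $\sh$ preserves bipullbacks. Conversely, suppose that each $R_z$ contains a covering sieve $R$. Then $hU\to Z\to\sh Z$ factors through $\sh hU\approx\sh R\to\sh Y$. So the unit $Z\to\sh Z$ lands in the essential image of the fully faithful arrow $\sh\kappa$, and factors through it. This gives a section of $\sh\kappa$.

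b) Apply a) to $R\cap R_1\to R$.

c) Let $R\subseteq Z$ be the full essential image of $\kappa$. Then $\sh R\to\sh Z$ is fully faithful and has a section, so a) applies.

d) Suppose first that $\kappa$ is locally surjective and $\sh\kappa$ is fully faithful. The projection $Z\times_{\sh Z}\sh Y\to Z$ is fully faithful, and it is locally surjective since $\kappa$ factors through it. Its image under $\sh$ is $\sh\kappa$, which is therefore an equivalence by a). In general, apply this case to $\kappa''$, then to $\kappa'$, then to $\kappa$, using \S\,\ref{sub:term}, item \ref{it:ff}.
\end{proof}

\section{Bicotensors and conical bilimits}\label{conical}

In this section $\F$ and $\E$ are conical localizations, possibly of different 2-categories of presheaves. We let $L:\F\to\E$ be a conically exact pseudofunctor which preserves bicocomma objects. The reflection $\sh:\hC\to\E$ is an example.

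\subsection{Exact squares}\label{sub:squares}

A square as on the left below determines the square on the right:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{E\ar[r]^v\ar[d]_u\ar@{}[dr]|{\overset{\xi}{\Rightarrow}}&B\ar[d]^g\\ A\ar[r]_f&Z}}
\qquad\qquad
\vcenter{\xymatrix{u\cocm v\ar[r]\ar[d]&A\star B\ar[d]^{f\star g}\\ Z\otimes\two\ar[r]&Z\star Z.}}
\end{equation}
The horizontal arrows are induced by $(u,v):E\to A\times B$ and by the diagonal of $Z$. The left arrow is given by $j_0f$, $j_1g$ and the 2-cell $\lambda gv\circ j_0\xi$. By the interchange law, both composites are given by $j_0f$, $j_1g$ and the 2-cell $\lambda(fu,gv)$. So the right square commutes up to a canonical isomorphism.

\begin{definition}
The left square in \eqref{eq:square} is \emph{exact} if the right square is a bipullback.
\end{definition}

\begin{remark}\label{rem:exact}
Only biproducts, bicocomma objects and a bipullback occur in this definition, so $L$ preserves exact squares.

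In $\Cat$, the bipullback of $Z\times\two\to Z\star Z\leftarrow A\star B$ consists of $A$ and $B$, with $Z(fa,gb)$ as the set of arrows from $a$ to $b$. Hence a square is exact if and only if all the maps
\[
\int^{e}A(a,ue)\times B(ve,b)\longrightarrow Z(fa,gb),\qquad [\alpha,\beta]\longmapsto g\beta\circ\xi_e\circ f\alpha,
\]
are bijective. This is Guitart's notion of exact square \cite{Gui}.
\end{remark}

Given $x,y:E\to X$ and $\xi:x\Rightarrow y$, let $Q(\xi)$ be the square
\[
\xymatrix@C=14ex{E\ar[r]^{(x,y)}\ar[d]_{(x,y)}\ar@{}[dr]|{\overset{(id,\,\xi,\,id)}{\Longrightarrow}}&X\times X\ar[d]^{(\pi_0,\pi_1,\pi_1)}\\ X\times X\ar[r]_-{(\pi_0,\pi_0,\pi_1)}&X\times X\times X.}
\]
We write $\xi_X$ for the universal 2-cell of $X^\two$.

\begin{proposition}\label{prop:Q}
For every object $X$ of a conical localization, $Q(\xi_X)$ is exact.
\end{proposition}

\begin{proof}
Suppose first that $X$ is a category, and fix objects $(x,y)$, $(x',y')$ of $X\times X$. The coend in Remark \ref{rem:exact} is the set of connected components of the category $\D$ of diagrams
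\[
\xymatrix@R=3ex{x\ar[r]^\alpha&x_1\ar[r]^{\alpha'}\ar[d]^\gamma&x'\\ y\ar[r]_\beta&y_1\ar[r]_{\beta'}&y',}
\]
whose morphisms are the identity at the four corners. The map to be studied is
\[
\D\longrightarrow X(x,x')\times X(x,y')\times X(y,y'),\qquad
(\alpha,\alpha',\gamma,\beta,\beta')\longmapsto(\alpha'\alpha,\ \beta'\gamma\alpha,\ \beta'\beta).
\]
It has the section $(\alpha',\gamma,\beta)\mapsto(id,\alpha',\gamma,\beta,id)$. Every object of $\D$ is joined to the section of its image by the natural zigzag
\begin{equation}\label{eq:zigzag}
(\alpha,\alpha',\gamma,\beta,\beta')\xleftarrow{(\alpha,id)}(id,\alpha'\alpha,\gamma\alpha,\beta,\beta')\xrightarrow{(id,\beta')}(id,\alpha'\alpha,\beta'\gamma\alpha,\beta'\beta,id).
\end{equation}
This proves the statement in $\Cat$, hence pointwise in $\hC$. If $X$ lies in a conical localization, so do all the vertices of $Q(\xi_X)$. The square is then equivalent to its image under $\sh$, which is exact by Remark \ref{rem:exact}.
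\end{proof}

Now let $X\in\F$. Put $S=LX\times LX$, let $q:(LX)^\two\to S$ be the projection, and let
\[
c:L(X^\two)\longrightarrow(LX)^\two
\]
be the comparison arrow. Thus $qc$ is the image under $L$ of $X^\two\to X\times X$, and $\xi_{LX}c=L\xi_X$.

\begin{corollary}\label{cor:cells}
For all $f,g:S\to Y$ in $\E$, whiskering with $c$ is a bijection from the 2-cells $fq\Rightarrow gq$ to the 2-cells $fqc\Rightarrow gqc$.
\end{corollary}

\begin{proof}
The squares $Q(\xi_{LX})$ and $Q(\xi_{LX}c)=LQ(\xi_X)$ are both exact. So the arrow $qc\cocm qc\to q\cocm q$ induced by $c$ compares two bipullbacks of the same cospan, and it is an equivalence. It commutes with $j_0$ and $j_1$. Apply $\E(-,Y)$ and take the fibres over $(f,g)\in\E(S,Y)\times\E(S,Y)$.
\end{proof}

\subsection{Arrows as automorphisms}\label{sub:auto}

For a set $H$, let $\Gamma_1H$ be the free group on $H$. Let $\Gamma_2H=\Gamma_1(H\sqcup H)\times\langle\zeta\rangle$, where $\langle\zeta\rangle$ is infinite cyclic. Write $\gamma_1,\gamma_2$ for the two copies of $\gamma\in H$. We define homomorphisms $\Gamma_1H\to\Gamma_2H$, natural in $H$, by
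\[
\partial_0\gamma=\gamma_1\gamma_2\zeta,\qquad\partial_1\gamma=\gamma_1,\qquad\partial_2\gamma=\gamma_2.
\]
The next lemma adapts Kan's way of recovering the basis of a free group from its comultiplication \cite{Kan}.

\begin{lemma}\label{lem:free}
An element $w\in\Gamma_1H$ satisfies $\partial_0w=\partial_1w\cdot\partial_2w\cdot\zeta$ if and only if $w\in H$.
\end{lemma}

\begin{proof}
The elements of $H$ are solutions. Let $w$ be a solution, written as a reduced word of length $n$, and compare the components in $\Gamma_1(H\sqcup H)$. On the left, each letter $\gamma^{\pm1}$ is replaced by $(\gamma_1\gamma_2)^{\pm1}$. The resulting word is reduced, and if $n\geq1$ its first two letters have different subscripts. On the right we have a reduced word whose first $n$ letters have subscript $1$. Hence $n\leq1$. The components in $\langle\zeta\rangle$ show that the exponents of $w$ add up to $1$.
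\end{proof}

\begin{definition}
A \emph{cocycle diagram} on an object $S$ consists of arrows $i:S\to Y_1$, $k:S\to Y_2$ and $\partial_0,\partial_1,\partial_2:Y_1\to Y_2$, together with invertible 2-cells $\partial_ri\cong k$ and $\zeta:k\Rightarrow k$. A \emph{cocycle} on $s:T\to S$ is an invertible 2-cell $\varphi:is\Rightarrow is$ such that
\begin{equation}\label{eq:cocycle}
\partial_0\varphi=\partial_1\varphi\circ\partial_2\varphi\circ\zeta s
\end{equation}
as automorphisms of $ks$. The \emph{object of cocycles} is the bilimit which classifies the pairs $(s,\varphi)$.
\end{definition}

The object of cocycles is obtained from the biisoinserter of $i,i$ by taking a biequifier of two invertible 2-cells. By \S\,\ref{sub:term}, item \ref{it:conical}, conically exact pseudofunctors preserve it.

\begin{proposition}\label{prop:cocycles}
For every object $X$ of a conical localization, $X^\two\to X\times X$ is the object of cocycles of a cocycle diagram on $X\times X$.
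\end{proposition}

\begin{proof}
Suppose first that $X$ is a category. Given a functor $\Gamma$ from sets to groups, we define a category $X_\Gamma$, which is a non-abelian variant of the split linear extensions of \cite{BW}. Its objects are those of $X\times X$. An arrow $(x,y)\to(x',y')$ is a triple $(\alpha,\beta,w)$ with $\alpha:x\to x'$, $\beta:y\to y'$ and $w\in\Gamma(X(x,y'))$. Composition is
\[
(\alpha',\beta',w')(\alpha,\beta,w)=(\alpha'\alpha,\ \beta'\beta,\ \alpha^*w'\cdot\beta'_*w),
\]
where $\alpha^*$ and $\beta'_*$ are the homomorphisms induced by precomposition and postcomposition. The identities are $(id,id,1)$. Both ways of composing three arrows have third component $(\alpha'\alpha)^*w''\cdot\alpha^*\beta''_*w'\cdot(\beta''\beta')_*w$.

A functor $F:X\to X'$ acts on triples componentwise. A natural transformation $\theta:F\Rightarrow F'$ induces the family $(\theta_x,\theta_y,1)$. This family is natural because the maps $\gamma\mapsto\theta_{y'}\circ F\gamma$ and $\gamma\mapsto F'\gamma\circ\theta_x$ agree on $X(x,y')$. Thus $X\mapsto X_\Gamma$ is a 2-functor. It depends functorially on $\Gamma$, and for trivial $\Gamma$ it is $X\times X$.

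We obtain a cocycle diagram on $X\times X$ with $Y_1=X_{\Gamma_1}$ and $Y_2=X_{\Gamma_2}$. The functors $i$ and $k$ send $(\alpha,\beta)$ to $(\alpha,\beta,1)$, and the $\partial_r$ are induced by the homomorphisms above. The 2-cell $\zeta$ has components $(id,id,\zeta)$; it is natural since every $\alpha^*$ and $\beta_*$ fixes $\zeta$.

Let $\varphi=(\alpha,\beta,w)$ be an automorphism of $(x,y)$ in $Y_1$. The first two components of \eqref{eq:cocycle} say that the isomorphisms $\alpha$ and $\beta$ are idempotent, hence identities. By Lemma \ref{lem:free}, the third component then says that $w$ is an arrow $\gamma:x\to y$ of $X$. A morphism between the cocycles given by $\gamma$ and $\gamma'$ is a pair $(\alpha,\beta)$ such that
\[
(id,id,\gamma')(\alpha,\beta,1)=(\alpha,\beta,1)(id,id,\gamma),
\]
that is, $\gamma'\alpha=\beta\gamma$. So the category of cocycles is isomorphic to $X^\two$ over $X\times X$.

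All these data are 2-natural in $X$. Composing them with a presheaf proves the statement in $\hC$. Applying $\sh$ then proves it in a conical localization.
\end{proof}

\subsection{Conically exact pseudofunctors}

\begin{theorem}\label{th:exact}
Let $L:\F\to\E$ be a pseudofunctor between conical localizations. If $L$ preserves the biterminal object, bipullbacks and bicocomma objects, then $L$ is left exact.
\end{theorem}

\begin{proof}
We keep the notation of Corollary \ref{cor:cells}. By \S\,\ref{sub:term}, item \ref{it:lex}, it suffices to show that $c$ is an equivalence. For arrows $s,r$ with codomain $S$, let $\Lift(s,r)$ be the groupoid of pairs $(t,\ rt\cong s)$. We claim that
\[
c^*:\Lift(q,r)\longrightarrow\Lift(qc,r)
\]
is an equivalence for $r=q$ and for $r=qc$.

The groupoid $\Lift(s,q)$ is equivalent to the set of 2-cells $\pi_0s\Rightarrow\pi_1s$. So the case $r=q$ is an instance of Corollary \ref{cor:cells}.

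Apply $L$ to the cocycle diagram of Proposition \ref{prop:cocycles}. We get a cocycle diagram on $S$ whose object of cocycles is $qc$. Hence $\Lift(s,qc)$ is equivalent to the set of cocycles on $s$. The bijections of Corollary \ref{cor:cells} respect identities, vertical composition and postcomposition with the $\partial_r$. They therefore preserve and reflect both invertibility and equation \eqref{eq:cocycle}. This proves the case $r=qc$.

The case $r=qc$ gives an arrow $t:(LX)^\two\to L(X^\two)$ over $S$ with $tc\cong id$ over $S$. Then $ctc\cong c$ over $S$, and the case $r=q$ gives $ct\cong id$.
\end{proof}

A reflection always preserves the biterminal object, so taking $L=\sh$ we obtain:

\begin{corollary}\label{cor:loc}
A reflective full sub-2-category of $\hC$ is a 2-topos whenever its reflection preserves bipullbacks. \qed
\end{corollary}

\section{Locally $\sigma$-cofiltered pseudofunctors}\label{local}

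From now on $\E\subseteq\hC$ is a 2-topos, $\A$ is a small 2-category and $P:\A\to\E$ is a pseudofunctor. We regard $P$ as a pseudofunctor $\A\times\C^{op}\to\Cat$ and replace it by an equivalent 2-functor. Each $U\in\C$ then gives a 2-functor $P_U:\A\to\Cat$. For $x\in P_UA$ we abbreviate $P_U(f)(x)$ to $fx$ and $(P_U\alpha)_x$ to $\alpha_x$. Restriction along $V\to U$ is left implicit.

\subsection{The local axioms}

\begin{definition}\label{def:cofiltered}
$P$ is \emph{locally $\sigma$-cofiltered} if the following hold at every $U\in\C$. In each axiom $C$ is an object of $\A$ and $z\in P_VC$, where $V\to U$ runs through a covering sieve, and all the data may depend on $V\to U$.
\begin{description}
\item[L0.] Locally there exist $C$ and $z$.
\item[L1.] Given $x\in P_UA$ and $y\in P_UB$, locally there exist $C$, $z$, $f:C\to A$ and $g:C\to B$ with $fz\cong x$ and $gz\cong y$.
\item[L2.] Given $f,g:A\to B$, $x\in P_UA$ and $u:fx\to gx$, locally there exist $C$, $z$, $e:C\to A$, an isomorphism $\chi:ez\to x$ and a 2-cell $\alpha:fe\Rightarrow ge$ with $g\chi\circ\alpha_z=u\circ f\chi$. When $u$ is invertible, $\alpha$ can be taken invertible.
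\item[L3.] Given $\alpha,\beta:f\Rightarrow g:A\to B$ and $x\in P_UA$ with $\alpha_x=\beta_x$, locally there exist $C$, $z$ and $e:C\to A$ with $ez\cong x$ and $\alpha e=\beta e$.
\end{description}
\end{definition}

\begin{remark}\label{rem:cat}
For $\E=\Cat$, with $\C=1$, the word ``locally'' can be erased. The axioms then say that $\E l_P$ is $\sigma$-cofiltered with respect to the cocartesian arrows \cite[Definition 3.1.2]{DDS}. Indeed, {\bf L0} is non-emptiness, and {\bf L1}, {\bf L2}, {\bf L3} are $\sigma{\bf F0}$, $\sigma{\bf F1}$, $\sigma{\bf F2}$. A parallel pair $(f,\varphi),(g,\psi)$ of $\E l_P$ with $\psi$ invertible corresponds to $u=\psi^{-1}\varphi$.
\end{remark}

\subsection{Finitely presented weights}

Let $W:\A\to\Cat$ be a 2-functor. A strict pushout of $W$ along the product of $h^A$ with one of
\[
\emptyset\to1,\qquad1\sqcup1\to\two,\qquad\{0\rightrightarrows1\}\to\two
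\]
adjoins to $W$, respectively, an object, an arrow, or an equation between parallel arrows at $A$. We call $W$ a \emph{finitely presented weight} if it is obtained from the empty 2-functor in finitely many such steps.

\begin{lemma}\label{lem:fp}
Every 2-functor $W:\A\to\Cat$ admits a 2-natural pointwise equivalence $\widetilde W\to W$, where $\widetilde W$ is a directed colimit of finitely presented weights.
\end{lemma}

\begin{proof}
Adjoin to the empty 2-functor an object for each $x\in WA$, $A\in\A$. This gives $W_0\to W$, surjective on objects. Next adjoin an arrow $y\to y'$ for all $y,y'\in W_0A$ and each arrow between their images. This gives $W_1\to W$, which is also full. Finally impose an equation for each parallel pair of $W_1A$ with equal images, and call the result $\widetilde W$. The last two steps do not change the objects, so $\widetilde W\to W$ is a pointwise equivalence.

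Write both sides of each equation as words in the generators. Then each adjoined arrow or equation involves finitely many earlier generators. The finite subpresentations thus form a directed poset, and $\widetilde W$ is the colimit of the weights they present.
\end{proof}

An object $z\in P_VC$ determines the 2-natural transformation $\bar z:h^C\to P_V$, $f\mapsto fz$.

\begin{definition}\label{def:factor}
$P$ has \emph{local factorizations} if, for every finitely presented weight $W$ and every 2-natural $m:W\to P_U$, locally there exist $C$, $z$, a 2-natural $n:W\to h^C$ and an invertible modification $\mu:\bar zn\to m$.
\end{definition}

\begin{proposition}\label{prop:factor}
If $P$ is locally $\sigma$-cofiltered, then it has local factorizations.
\end{proposition}

\begin{proof}
We use induction on the number of steps. The empty weight is covered by {\bf L0}. Let $W'$ be obtained from $W$ in one step at $A$, and let $m:W'\to P_U$. By Lemma \ref{lem:local} b) we may assume given a factorization $(C,z,n,\mu)$ of $m$ on $W$. For any $e:C'\to C$ and isomorphism $\chi:ez'\to z$, there is a \emph{refined} factorization on $W$:
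\[
(C',z',n',\mu'),\qquad n'(y)=n(y)e,\qquad\mu'_y=\mu_y\circ n(y)\chi .
\]
In each of the three cases we find locally a refinement which extends to $W'$.

Suppose that an object $y$ is adjoined. By {\bf L1} for $z$ and $m(y)$, there are $z'$, $e:C'\to C$ and $g:C'\to A$ with $ez'\cong z$ and $gz'\cong m(y)$. Put $n'(y)=g$, and take the second isomorphism as $\mu'_y$.

Suppose that an arrow $\gamma:y\to y'$ is adjoined. Apply {\bf L2} to $f=n(y)$, $g=n(y')$ and $u=\mu_{y'}^{-1}\circ m(\gamma)\circ\mu_y:fz\to gz$, and put $n'(\gamma)=\alpha$. The equation in {\bf L2} becomes $\mu'_{y'}\circ\alpha_{z'}=m(\gamma)\circ\mu'_y$, which says that $\mu'$ is a modification on $W'$.

Suppose that an equation $\gamma=\delta$ is imposed. Since $m(\gamma)=m(\delta)$ and $\mu$ is invertible, $n(\gamma)_z=n(\delta)_z$. By {\bf L3} there is a refinement with $n'(\gamma)=n'(\delta)$, and it descends to $W'$.
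\end{proof}

\section{Flat pseudofunctors and the main theorem}\label{flat}

\subsection{Flat pseudofunctors}

For $X\in\hA$ and $W:\A\to\Cat$, let $X\otimes_\A W$ be the bicolimit of $W$ weighted by $X$. It preserves weighted bicolimits in each variable, and $X\otimes_\A h^A\approx XA$. Each of its objects is isomorphic to the image of a pair in some $XC\times WC$ \cite[Lemma 2.5.4]{DDS}. The left bi-Kan extension of $P$ along $h:\A\to\hA$ is
\[
P^*=\sh\overline P:\hA\longrightarrow\E,\qquad(\overline PX)U=X\otimes_\A P_U .
\]
It satisfies $P^*h\approx P$ and is left biadjoint to $E\mapsto\E(P-,E)$.

\begin{definition}
$P$ is \emph{flat} if $P^*$ is left exact.
\end{definition}

\begin{proposition}\label{prop:flatfilt}
If $P$ is flat, then it is locally $\sigma$-cofiltered.
\end{proposition}

\begin{proof}
For $X\in\hA$, the unit $\overline PX\to P^*X$ is locally surjective by Lemma \ref{lem:local} c). So every object of $(P^*X)U$ is locally isomorphic to $P^*(t)(z)$, for some $t:hC\to X$ and $z\in P_VC$. Taking $X=1$ and $X=hA\times hB$ gives {\bf L0} and {\bf L1}.

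For {\bf L2}, let $X$ be the biinserter of $hf,hg$, or their biisoinserter if $u$ is invertible. By flatness $(x,u)$ is an object of $(P^*X)U$. An arrow $t:hC\to X$ is a pair $(e,\alpha)$, and $P^*(t)(z)=(ez,\alpha_z)$. An isomorphism $(ez,\alpha_z)\cong(x,u)$ is precisely a $\chi$ as required. For {\bf L3}, use in the same way the biequifier of $h\alpha,h\beta$.
\end{proof}

\begin{proposition}\label{prop:factorexact}
If $P$ has local factorizations, then $P^*$ is conically exact.
\end{proposition}

\begin{proof}
Let $D$ be the empty diagram or a cospan in $\hA$. Consider the comparison functors
\[
\kappa_W:(\operatorname{bilim}D)\otimes_\A W\longrightarrow\operatorname{bilim}(D\otimes_\A W),
\]
which are pseudonatural in $W$. The functors $\kappa_{P_U}$ form an arrow $\kappa_P$ of $\hC$, and $\sh\kappa_P$ is the comparison arrow for $P^*$. By Lemma \ref{lem:local} d), it suffices to show that $\theta_P$ is locally surjective when $\theta:\Phi\to\Psi$ is any of $\kappa$, $\kappa'$, $\kappa''$.

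In each case $\theta_{h^C}$ is an equivalence, because evaluation at $C$ preserves bilimits. Moreover $\Psi$ preserves directed colimits up to equivalence, because directed colimits of categories are bicolimits and commute with finite weighted bilimits.

Let $y\in\Psi(P_U)$. By Lemma \ref{lem:fp}, $y\cong\Psi(m)(y_0)$ for some finitely presented $W$, some 2-natural $m:W\to P_U$ and some $y_0\in\Psi(W)$. Locally $m\cong\bar zn$ with $n:W\to h^C$. Choose $x\in\Phi(h^C)$ with $\theta(x)\cong\Psi(n)(y_0)$. Then locally $y\cong\Psi(\bar z)(\theta(x))\cong\theta(\Phi(\bar z)(x))$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\A$ be a small 2-category and $\E$ a 2-topos. The following conditions on a pseudofunctor $P:\A\to\E$ are equivalent.
\begin{itemize}
\item[(i)] $P$ is locally $\sigma$-cofiltered.
\item[(ii)] $P$ has local factorizations.
\item[(iii)] $P$ is flat.
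\item[(iv)] $P^*$ preserves the biterminal object and bipullbacks.
\end{itemize}
When $\A$ has finite weighted bilimits, they hold if and only if $P$ is left exact.
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iv) are Propositions \ref{prop:flatfilt}, \ref{prop:factor} and \ref{prop:factorexact}. As a left biadjoint, $P^*$ preserves bicocomma objects, so (iv)$\Rightarrow$(iii) follows from Theorem \ref{th:exact}.

Suppose that $\A$ has finite weighted bilimits. If $P$ is flat, then $P\approx P^*h$ is left exact. If $P$ is left exact, then {\bf L0}--{\bf L3} hold on the maximal sieve, with $C$ the corresponding biterminal object, biproduct, bi(iso)inserter or biequifier of $\A$.
\end{proof}

For $\E=\Cat$, combining this with the theorem of \cite{DDS} recalled in the introduction gives:

\begin{corollary}
A pseudofunctor $P:\A\to\Cat$ is a $\sigma$-filtered $\sigma$-bicolimit of representables if and only if $P$-weighted bicolimits commute in $\Cat$ with the biterminal object and with bipullbacks. \qed
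\end{corollary}

Since $\hA$ is the free completion of $\A$ under weighted bicolimits, we also have:

\begin{corollary}
Restriction along $h$ is a biequivalence from the left exact left biadjoints $\hA\to\E$ to the locally $\sigma$-cofiltered pseudofunctors $\A\to\E$. \qed
\end{corollary}

\subsection{Sharpness}

\begin{example}
The biterminal object cannot be omitted from (iv). For $\A=1$ and $P=\two$ we have $P^*X=X\times\two$. This preserves bipullbacks, but not the bicotensor $1^\two$.
\end{example}

\begin{example}
Finite biproducts together with bipullbacks of representables do not suffice. Let $\A$ be the category of finite posets, with only identity 2-cells, and let $P:\A\to\Cat$ be the inclusion. The isomorphisms of a poset are identities, so $P$ is conically exact. Hence $P^*$ preserves the biterminal object and bipullbacks of representables. It also preserves all binary biproducts: both $P^*(X\times Y)$ and $P^*X\times P^*Y$ preserve weighted bicolimits in each variable, and they agree on representables. But $P$ is not flat. Indeed $(hA)^\two\approx hA$ for all $A$, whereas $(PA)^\two\not\approx PA$ for $A=\two$.
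\end{example}

\begin{example}\label{ex:strict}
The strict $\Cat$-enriched analogue of (iv)$\Rightarrow$(iii) is false. The Kleisli category $X_t$ of a monad $t$ on $X$ is a strict weighted colimit \cite{S1}. It has the objects of $X$ and the hom-sets $X(x,ty)$, so its formation commutes with all strict conical limits. It does not commute with cotensors: the objects of $(X^\two)_t$ are the arrows of $X$, while those of $(X_t)^\two$ are the Kleisli arrows.
\end{example}

\begin{appendices}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{The main theorem in higher dimensions}\label{appendix}

For $0\leq n<\infty$, let $\V_n$ be the cartesian closed $\infty$-category of small $(\infty,n)$-categories, and let $\iota$ denote the underlying space of objects. We use presheaves, weighted (co)limits and Kan extensions for $\V_n$-enriched $\infty$-categories as developed in \cite{Hei} (see also \cite{AHM}). Presheaves now take values in $\V_n$. As before, every object of $X\otimes_\A W$ comes from some $XC\times WC$, by the Bousfield--Kan formula.

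We call $P$ \emph{flat} if $P^*$ preserves finite conical limits and cotensors with compact objects of $\V_n$. For $n=0$ the second requirement follows from the first. For $n=1$ it reduces to cotensors with $\two$, since $1$ and $\two$ generate the compact $\infty$-categories under finite colimits and retracts.

An \emph{$(\infty,2)$-topos} is here a reflective full sub-$(\infty,2)$-category $\E\subseteq\hC$ whose reflection $\sh$ preserves finite conical limits and cotensors with $\two$ (compare \cite{AM}). We extend the equivalence (iii)$\Leftrightarrow$(iv) to this setting. We make no claim about (i) for a general $(\infty,2)$-topos; already for $\infty$-topoi, the corresponding theorem of \cite{RS} requires hypercompleteness.

\begin{theorem}\label{th:infty}
Let $P:\A\to\E$ be a functor from a small $(\infty,2)$-category to an $(\infty,2)$-topos. If $P^*$ preserves the terminal object and pullbacks, then $P$ is flat.
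\end{theorem}

\begin{proof}
Put $L=P^*=\sh\overline P$ and let $X\in\hA$. We must show that $c:L(X^\two)\to(LX)^\two$ is an equivalence. Parts a), b) and c) of Lemma \ref{lem:local} keep their proofs. Exact squares are defined as before, and $L$ preserves them.

The $\infty$-categories over $\two$ with fibres $A$, $B$ correspond to functors from $A^{op}\times B$ to spaces \cite{AF}. By its universal property, $u\cocm v$ corresponds to the left Kan extension of $E(-,-)$ along $u^{op}\times v$. So the formulas of \S\,\ref{sub:term}, item \ref{it:cocomma}, and of Remark \ref{rem:exact} hold with coends of spaces.

\vspace{1ex}

a) \emph{$c$ is an equivalence if $X$ takes values in ordinary categories.}

The coend in the proof of Proposition \ref{prop:Q} is now the classifying space of $\D$. The zigzag \eqref{eq:zigzag} comes from two inequalities between monotone endomaps of the poset indexing the diagrams, all fixing the four corners. It is therefore a zigzag of natural transformations for any $\infty$-category, and it gives the required homotopy equivalence. Hence Proposition \ref{prop:Q} holds in $\hA$ and $\E$, and Corollary \ref{cor:cells} holds for spaces of 2-cells.

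The inclusion of categories in $\infty$-categories preserves weighted limits, so Proposition \ref{prop:cocycles} applies to $X$. The space of cocycles on $s$ is the homotopy equalizer of the two maps $\operatorname{Aut}(is)\to\operatorname{Aut}(ks)$ in \eqref{eq:cocycle}. Whiskering with $c$ is an equivalence on both spaces of automorphisms, hence on cocycles. The proof of Theorem \ref{th:exact} now applies, with spaces of lifts in place of groupoids.

\vspace{1ex}

b) \emph{$c$ is fully faithful for every $X$.}

For a span $H$, write $K(H)$ for its cocomma object. In $\V_1$, the Yoneda lemma identifies $K(f\cm g)(a,b)$ with $Z(fa,gb)$. Consequently comma squares are exact, and $f\cm g$ is the comma object of the coprojections of $K(f\cm g)$. Both facts pass pointwise to presheaves and, by applying $\sh$, to $\E$. By the first fact and the argument of Corollary \ref{cor:cells}, $K$ inverts every comparison arrow $L(f\cm g)\to Lf\cm Lg$.

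A 2-cell $\xi:x\Rightarrow y:T\to X$ determines a square of spans over $T\times T$,
\[
N(\xi)=\quad\vcenter{\xymatrix@R=3ex{id_T\cm id_T\ar[r]\ar[d]&y\cm y\ar[d]\\ x\cm x\ar[r]&x\cm y.}}
\]
It is a pullback exactly when the arrow $T\to X^\two$ classifying $\xi$ is fully faithful. It is a square of weighted limits of the diagram $\xi$, so there is a comparison map of squares $LN(\xi)\to N(L\xi)$, which $K$ inverts.

The square $N(\xi_X)$ is a pullback. So is $KN(\xi_X)$, by the description of its mapping spaces at each object of $\A$. Hence $KN(L\xi_X)\approx LKN(\xi_X)$ is a pullback. Taking comma objects of the coprojections, we find that $N(L\xi_X)$ is a pullback. Since $c$ classifies $L\xi_X$, it is fully faithful.

\vspace{1ex}

c) \emph{$c$ is locally surjective for every $X$.}

Let $\eta:X\to\tau X$ be the pointwise reflection into ordinary categories, and let $\delta:X\to X\times_{\tau X}X$ be its diagonal. By Lemma \ref{lem:local} c), $\sh$ takes pointwise essentially surjective arrows to locally surjective ones. We use this twice.

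The arrow $\eta':X^\two\to\eta\cm\eta$ is pointwise essentially surjective, hence so is $\overline P(\eta')$. Since $\eta\cm\eta$ is a pullback of $(\tau X)^\two$, part a) identifies $L(\eta')$ with $(L\eta)'c$. Thus $(L\eta)'c$ is locally surjective.

The arrow $\delta$ is pointwise an equivalence on homotopy categories. So is $\overline P\delta$, because for an ordinary category $M$ the $\infty$-category $\Fun(Y\otimes_\A W,M)\approx\hA(Y,\Fun(W-,M))$ depends on $Y$ only through $\tau Y$. Thus $(\overline P\delta)'$ is pointwise essentially surjective, and $(L\delta)'$ is locally surjective.

Now let $u:x\to y$ be an arrow of $(LX)U$. By the first conclusion, locally there is $v:x\to y$ in the essential image of $c$ with $L\eta(u)\simeq L\eta(v)$. Then $u$ and $v$ define an arrow $L\delta(x)\to L\delta(y)$ of $LX\times_{L\tau X}LX$. By the second conclusion, this arrow is locally of the form $L\delta(w)=(w,w)$. So locally $u\simeq v$, which proves c).

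\vspace{1ex}

By b), c) and Lemma \ref{lem:local} a), $c$ is an equivalence.
\end{proof}

\begin{corollary}
A functor $P:\A\to\V_1$ is a filtered colimit of representables if and only if $P^*$ preserves the terminal object and pullbacks.
\end{corollary}

\begin{proof}
Filtered colimits commute with finite limits in $\V_1$, which gives one direction. For the other, $P$ is flat by Theorem \ref{th:infty}, and we use the usual argument with elements (compare \cite{Kel,LT}).

Let $\D\subseteq\hA$ be the closure of the representables under finite conical limits and cotensors with $\two$. Let $\J\subseteq\J'$ be the $\infty$-categories of elements of $\iota P^*$ on the representables and on $\D$. Then $\J'$ has finite limits, and each of its objects receives an arrow from the full subcategory $\J$. So $\J$ and all the $\J_{/j}$, $j\in\J'$, are cofiltered, and the inclusion is initial.

Put $W=\colim_{(A,x)\in\J^{op}}h^A$. By initiality, $W\to P$ induces equivalences $\iota W^*X\to\iota P^*X$ for $X\in\D$. Both weights are flat, so taking $X=(hB)^\two$ shows that $WB\to PB$ is an equivalence on spaces of arrows. Hence $W\approx P$.
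\end{proof}

One dimension higher, even the preservation of all conical limits is not enough.

\begin{theorem}\label{th:counter}
For each $n\geq2$ there are a small $\V_n$-category $\A$ and a weight $P:\A\to\V_n$ such that $P^*$ preserves all small conical limits but not cotensors with $\two$.
\end{theorem}

\begin{proof}
Let $\K_0$ be a small version of the 2-category of finite posets. The monoid $(\two,\wedge,1)$ gives a 2-monad $-\times\two$ on $\K_0$. Let $\K_1$ be its Kleisli 2-category, with the 2-adjunction $F\dashv G$, unit $\eta$ and counit $\varepsilon$. Forgetting the coordinate in $\two$ of a Kleisli arrow defines a 2-functor $R:\K_1\to\K_0$ with $RF=id$. The transformation $\rho=R\varepsilon F:GF\Rightarrow id$ is the projection, and $\eta(x)=(x,1)$. Thus $\rho\dashv\eta$, with identity counit.

Let $\B$ be the 3-category with objects $\K_0,\K_1$, with the composites of $F,G,R$ as arrows, and with all 2-natural transformations and modifications between them. We regard it as a $\V_n$-category. Let $\A^{op}$ be its full subcategory on $\K_0$, and let $P=\B(-,\K_1):\A\to\V_n$. The left Kan extension to $\B$ of a presheaf $X\in\hA$ has the values $X_0=X(\K_0)$ and $X_1=P^*X$. These inherit $F$, $G$, $R$ and both adjunctions, naturally in $X$.

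Every arrow $\K_0\to\K_1$ of $\B$ ends with $F$, so $F:X_0\to X_1$ is essentially surjective. The first adjunction gives
\begin{equation}\label{eq:kleisli}
X_1(Fa,Fb)\approx X_0(a,GFb).
\end{equation}
Under this equivalence, $F$ and $R$ act on homs by composition with $\eta_b$ and $\rho_b$. So on each hom $F$ is a fully faithful right adjoint of $R$.

Let $u:Fa\to Fb$ be an equivalence. We have $R\,u_*\simeq(Ru)_*R$ as functors $X_1(Fa,Fa)\to X_0(a,b)$, and both $u_*$ and $(Ru)_*$ are equivalences. Passing to right adjoints gives $u_*F\simeq F(Ru)_*$. Evaluating at $id_a$ gives $u\simeq F(Ru)$. Thus $F$ induces equivalences on the spaces of equivalences, and $\iota F:\iota X_0\to\iota X_1$ is an equivalence.

The space $\iota X_0$ and the homs \eqref{eq:kleisli} commute with conical limits in $X$. Hence $P^*$ preserves all small conical limits.

Suppose that $P^*$ preserved $X^\two$. Then $F^\two:X_0^\two\to X_1^\two$ would be essentially surjective. Since the equivalences of $X_1$ come from $X_0$, every arrow $Fa\to Fb$ would be equivalent to the image of an arrow $a\to b$. By \eqref{eq:kleisli}, every arrow $a\to GFb$ would factor through $\eta_b$. This fails for $X=\B(\K_0,-)$, $a=b=id$ and the 2-natural transformation $x\mapsto(x,0)$.
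\end{proof}

\begin{corollary}
Finite conical limits detect the flatness of all $\V_n$-valued weights if and only if $n\leq1$. \qed
\end{corollary}

\end{appendices}

\end{document}
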